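# MONOTONE PROPERTIES OF RANDOM GEOMETRIC GRAPHS: SHARP THRESHOLDS FROM A SINGLE COUPLING

Claude

*Autonomous unpublished manuscript*

Goel, Rai and Krishnamachari bounded the threshold width of every monotone property of random geometric graphs in $[0,1]^d$. In the plane, their proof rests on the minimax matching theorem of Leighton and Shor. We give a short, self-contained proof that treats all dimensions together, using one grid, one coupling and Hall's marriage theorem. It also improves the planar bound from $\mathcal O(\log^{3/4}n/\sqrt n)$ to $\mathcal O(\sqrt{\log n/n})$, as those authors conjectured.

## 1. Introduction

Let $\mathcal X_n$ consist of $n$ independent uniform points of $[0,1]^d$. The random geometric graph $G(\mathcal X_n;r)$ has these points as its vertices, and its edges are the pairs at Euclidean distance at most $r$. It is a standard model for wireless networks and for spatial clustering; see Penrose [14]. The graph becomes connected when $r$ is of the order of $r_c:=(\log n/(\pi_d n))^{1/d}$, where $\pi_d$ is the volume of the unit ball.

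For Bernoulli random graphs, Friedgut and Kalai [6] proved that every monotone property passes from unlikely to likely within a short interval of edge probabilities. Goel, Rai and Krishnamachari [7] proved the geometric counterpart by matching two independent samples so that no point moves far. Finding such a matching is a multiscale problem, and a delicate one in the plane. We show that this problem can be avoided.

*Our results.* A graph property $\Pi$ is a class of graphs closed under isomorphism. It is *increasing* if it is also closed under adding edges, and *monotone* if it or its complement is increasing. As in [7], it suffices to consider increasing properties, and we assume that $\Pi$ contains some graph on $n$ vertices. Put

$$r(n,\varepsilon):=\inf\{r>0:\mathbb P\{G(\mathcal X_n;r)\in\Pi\}\ge\varepsilon\}.$$

For $0<\varepsilon<1/2$, the *threshold width* is $\delta(n,\varepsilon):=r(n,1-\varepsilon)-r(n,\varepsilon)$. All logarithms are natural.

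**THEOREM 1.1.** *There are constants $C_d$ such that, for every monotone property, every $n$ and every $0<\varepsilon<1/2$,*

$$\delta(n,\varepsilon)\le\begin{cases}C_1\sqrt{\dfrac{\log\varepsilon^{-1}}{n}},&\text{if }d=1,\\[3mm] C_d\left(\dfrac{\log(n/\varepsilon)}{n}\right)^{1/d},&\text{if }d\ge2.\end{cases}$$

*In particular, for $d\ge2$ and any fixed $\kappa>0$, the width is $\mathcal O(r_c)$ uniformly in $\varepsilon\ge n^{-\kappa}$.*

Theorem 1.1 of [7] gives the same bound for $d=1$, the bound $\mathcal O(r_c\log^{1/4}n)$ for $d=2$, and $\mathcal O(r_c)$ for $d\ge3$. Thus we recover that theorem in full, including its uniformity for polynomially small $\varepsilon$. The bound $\mathcal O(r_c)$ for $d=2$ was conjectured in Section 6 of [7], and we know of no earlier proof.

The main observation is that we need not match typical samples. It is enough to find *one* configuration that has the property close to *one* that lacks it. For configurations $u,v\in([0,1]^d)^n$, the weight of the bottleneck matching is

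$$M(u,v):=\min_\phi\max_{1\le i\le n}\|u_i-v_{\phi(i)}\|_2,$$

where $\phi$ ranges over permutations. Throughout the paper, we set

$$L:=\begin{cases}\sqrt{n\log\varepsilon^{-1}},&\text{if }d=1,\\ \log(n/\varepsilon),&\text{if }d\ge2,\end{cases}\qquad K:=(324d)^2,\qquad\gamma:=4\sqrt d\left(\frac{KL}{n}\right)^{1/d}.$$

**THEOREM 1.2.** *Let $0<\varepsilon<1/2$, and let $S,T\subseteq([0,1]^d)^n$ be measurable sets, each of volume at least $\varepsilon$. Then $M(u,v)\le\gamma$ for some $u\in S$ and $v\in T$.*

Apart from elementary inequalities, the proof uses only Hall's marriage theorem and the Chernoff bound $\mathbb P\{N<\lambda/2\}\le e^{-\lambda/8}$ for a binomial variable $N$ of mean $\lambda$.

*Related work.* For two independent samples, $M$ has order $r_c\log^{1/4}n$ when $d=2$, by Leighton and Shor [9], and order $r_c$ when $d\ge3$, by Shor and Yukich [15]. Talagrand [16] derived the planar bound from majorizing measures, and Cheng, Otto, Palmieri and Wachtel [2] have recently identified its leading term. The paper [7] quotes the planar result and handles the other dimensions by recursive subdivision. It also deduces that one random geometric graph embeds in an independent one of slightly larger radius. We neither use nor reprove these statements about independent samples.

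McColm [12] studied thresholds for $d=1$. Narayanan [13] proved that monotone properties have thresholds on cubes, tori and spheres, by an expansion argument for sets of configurations. That argument multiplies the radius by a constant, whereas we are concerned with the additive width.

The ingredients of our proof have known sources. The passage from a matching to a subgraph is that of [7]. Checking Hall's condition by comparing discrepancy with perimeter goes back to [9]. Coupling one coordinate at a time, and bounding the cost by relative entropy, is Marton's method [10]. For its refinements see [4, 11], and for versions for point processes see [8]. We combine this coupling with a classical exponential supermartingale (see Freedman [5]), so that a single outcome satisfies all of Hall's inequalities at once.

*Plan of this paper.* Section 2 deduces Theorem 1.1 from Theorem 1.2. Section 3 constructs the coupling, and Section 4 uses it to prove Theorem 1.2. Section 5 states an open problem. The Appendix proves a standard isoperimetric estimate for the grid.

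## 2. Close configurations and monotone properties

Write $G(u;r)$ for the geometric graph of radius $r$ on the configuration $u$.

**PROOF OF THEOREM 1.1.** We may suppose that $\delta(n,\varepsilon)>0$. Take any $r,r'$ with $r(n,\varepsilon)<r<r'<r(n,1-\varepsilon)$. The sets

$$S=\{u:G(u;r)\in\Pi\},\qquad T=\{v:G(v;r')\notin\Pi\}$$

both have volume at least $\varepsilon$. Theorem 1.2 provides $u\in S$, $v\in T$ and a permutation $\phi$ with $\|u_i-v_{\phi(i)}\|_2\le\gamma$ for all $i$. By the triangle inequality, $\phi$ carries each edge of $G(u;r)$ to an edge of $G(v;r+2\gamma)$. Hence $G(v;r+2\gamma)\in\Pi$, and since $v\in T$, this forces $r'<r+2\gamma$. It follows that $\delta(n,\varepsilon)\le2\gamma$, which is the required bound. $\square$

## 3. Coupling two large sets of words

Let $\Omega$ be an alphabet of $m$ letters, and put $\lambda=n/m$. In the next section the letters will be the cells of a grid. For a word $x\in\Omega^n$ and a set $R\subseteq\Omega$, let $x(R)$ be the number of indices $i$ with $x_i\in R$.

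**LEMMA 3.1.** *Let $h\ge1$, and let $A,B\subseteq\Omega^n$ each contain at least $e^{-h}m^n$ words. Let $\mathcal R$ be a family of subsets of $\Omega$, with weights $w(R)\ge0$ such that $\sum_{R\in\mathcal R}e^{-w(R)}\le1$. Then there are $x\in A$ and $y\in B$ such that*

$$|x(R)-y(R)|\le9\left(\sqrt{\lambda h|R|}+h+w(R)\right)\qquad\text{for all }R\in\mathcal R.$$

**PROOF.** We build random words $X\in A$ and $Y\in B$ from left to right. Suppose that $i-1$ letters of each have been chosen. Among the words of $A$ that begin with $X_1,\dots,X_{i-1}$, let $p_i(c)$ be the proportion whose next letter is $c$. Define $q_i(c)$ in the same way from $B$ and $Y$. Draw $(X_i,Y_i)$ from a maximal coupling of $p_i$ and $q_i$, that is, one in which $X_i=Y_i=c$ has probability $\min(p_i(c),q_i(c))$ for each $c$. Write $\mathbb E_i$ for expectation conditional on the first $i-1$ pairs of letters.

*Counting disagreements.* Let $Z_R$ be the number of indices $i$ for which exactly one of $X_i,Y_i$ lies in $R$, so that $|X(R)-Y(R)|\le Z_R$. At step $i$, the conditional probability that exactly one of $X_i,Y_i$ equals $c$ is $|p_i(c)-q_i(c)|$. Hence the contribution $\xi_i\in\{0,1\}$ of this step to $Z_R$ satisfies

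$$\mathbb E_i2^{\xi_i}=1+\mathbb E_i\xi_i\le\exp\Big(\sum_{c\in R}|p_i(c)-q_i(c)|\Big).$$

Taking conditional expectations successively, we obtain

$$\mathbb E\big[2^{Z_R}e^{-\Lambda_R}\big]\le1,\qquad\text{where }\Lambda_R:=\sum_{i=1}^n\sum_{c\in R}|p_i(c)-q_i(c)|.\tag{1}$$

*Bounding every $\Lambda_R$ by one variable.* Put

$$\alpha_{ic}=\sqrt{p_i(c)}-\frac1{\sqrt m},\qquad\beta_{ic}=\sqrt{q_i(c)}-\frac1{\sqrt m},\qquad H=\sum_{i=1}^n\sum_{c\in\Omega}(\alpha_{ic}^2+\beta_{ic}^2).$$

Then $p_i(c)-q_i(c)=\alpha_{ic}^2-\beta_{ic}^2+2(\alpha_{ic}-\beta_{ic})/\sqrt m$. The Cauchy–Schwarz inequality, applied to the $2n|R|$ numbers $|\alpha_{ic}|,|\beta_{ic}|$ with $c\in R$, gives

$$\Lambda_R\le H+\frac2{\sqrt m}\sqrt{2n|R|H}=H+\sqrt{8\lambda|R|H}.\tag{2}$$

Since $\log t\ge2-2/\sqrt t$ for $t>0$, we have (with $0\log0=0$)

$$\mathbb E_i\log\big(mp_i(X_i)\big)=\sum_cp_i(c)\log\big(mp_i(c)\big)\ge2-2\sum_c\sqrt{\frac{p_i(c)}m}=\sum_c\alpha_{ic}^2.$$

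The product $\prod_ip_i(X_i)$ telescopes to $1/|A|$. Summing over $i$ and taking expectations therefore gives $\mathbb E\sum_{i,c}\alpha_{ic}^2\le\log(m^n/|A|)\le h$. The same holds for $\beta$, so $\mathbb EH\le2h$.

*Choosing the outcome.* This bound and (1) imply that

$$\mathbb E\left[\frac H{2h}+\sum_{R\in\mathcal R}2^{Z_R}e^{-\Lambda_R-w(R)}\right]\le2.$$

Fix an outcome $(X,Y)=(x,y)$ at which the bracket is at most $2$. Each of its terms is then at most $2$. Thus $H\le4h$, and by (2), every $R\in\mathcal R$ satisfies

$$Z_R\le1+\frac{\Lambda_R+w(R)}{\log2}\le1+\frac{4h+\sqrt{32\lambda h|R|}+w(R)}{\log2}.$$

As $h\ge1$, the right side is at most $9(\sqrt{\lambda h|R|}+h+w(R))$. $\square$

**REMARK 1.** For two independent uniform words, a union bound produces the term $\sqrt{\lambda|R|w(R)}$, in which the weight multiplies the volume of $R$. In Lemma 3.1 the weight is only added. This is why a crude count of regions will suffice below, with no decomposition into scales.

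## 4. Bounding the bottleneck matching between two events

We cut the cube into cells and record each configuration by the word that lists the cells of its points. Lemma 3.1 will give two words whose discrepancy on any region can be absorbed by the cells bordering that region.

**PROOF OF THEOREM 1.2.** Let $k=\lfloor(n/(KL))^{1/d}\rfloor$. If $k<2$, then $\gamma$ exceeds the diameter of the cube and there is nothing to prove. Otherwise, partition the cube into a set $\Omega$ of $m=k^d$ cubical cells of side $1/k$. By the choice of $k$,

$$\lambda=n/m\ge KL\ge1\qquad\text{and}\qquad2\sqrt d/k\le\gamma.$$

Join two cells by an edge if they share a $(d-1)$-dimensional face. For $R\subseteq\Omega$, let $b(R)$ be the number of *boundary edges*, those with exactly one end in $R$. Put

$$\mathcal R=\{R\subseteq\Omega:0<|R|\le m/2\},\qquad h=\log(2/\varepsilon).$$

Then $b(R)\ge1$ for $R\in\mathcal R$, and $1\le h\le2\log\varepsilon^{-1}$. We claim that

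$$h\le2L,\qquad\log m\le L,\qquad h|R|\le16L\,b(R)^2\quad\text{for }R\in\mathcal R.\tag{3}$$

For $d\ge2$, the first two inequalities are immediate, and the third follows from the isoperimetric bound $|R|\le8b(R)^2$ of Lemma A.1. For $d=1$, we have $h\le2L^2/n$, so $hm\le2L^2/\lambda\le2L$. This gives the first and third inequalities, while $\log m\le\log n\le(2/e)\sqrt n\le L$ gives the second.

*The two words.* Let $A$ be the set of words of configurations in $S$. Each word accounts for volume $m^{-n}$, so $|A|\ge\varepsilon m^n$. Let $B$ be the set of those words of configurations in $T$ in which every cell occurs at least $\lambda/2$ times. By the Chernoff bound and (3), the proportion of all words that fail this requirement is at most

$$me^{-\lambda/8}\le e^{L-KL/8}\le e^{-2L}\le e^{-h}=\varepsilon/2.$$

Hence both $A$ and $B$ contain at least $e^{-h}m^n$ words.

The grid is connected, so a set of cells is determined up to complementation by its boundary edges. There are at most $m^2/2$ edges, so for $j\ge1$ at most $2(m^2/2)^j\le m^{2j}$ sets have $b(R)=j$. The weights $w(R)=3b(R)\log m$ therefore satisfy

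$$\sum_{R\in\mathcal R}e^{-w(R)}\le\sum_{j\ge1}m^{-j}\le1.$$

Lemma 3.1 and (3) now give $x\in A$ and $y\in B$ such that, for all $R\in\mathcal R$,

$$|x(R)-y(R)|\le9\big(4\sqrt{\lambda L}+5L\big)b(R)\le\frac{81\lambda}{\sqrt K}\,b(R)=\frac{\lambda\,b(R)}{4d}.\tag{4}$$

Both sides of (4) vanish for the empty set, and neither changes when $R$ is replaced by its complement. So (4) holds for every $R\subseteq\Omega$.

*The matching.* Choose $u\in S$ and $v\in T$ with words $x$ and $y$. Allow $u_i$ to be matched to $v_j$ when their cells are equal or adjacent. Consider any set of points of $u$, and let $R$ be the set of cells that they occupy. There are at most $x(R)$ of these points. At least $b(R)/(2d)$ cells outside $R$ are adjacent to $R$, and each contains at least $\lambda/2$ points of $v$. By (4), the number of allowed partners is therefore at least

$$y(R)+\frac{b(R)}{2d}\cdot\frac\lambda2\ge x(R).$$

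This is Hall's condition, so a perfect matching exists. Matched points differ by at most $2/k$ in each coordinate, and hence $M(u,v)\le2\sqrt d/k\le\gamma$. $\square$

## 5. Conclusion

The threshold width is controlled by the distance between two events, and in the plane this distance is smaller than that between two independent samples. For $\varepsilon=n^{-\kappa}$, Theorem 1.1 matches the lower bounds of [7, Section 3] up to constants in every dimension, now including $d=2$.

For fixed $\varepsilon$ and $d\ge2$, a factor of $\log^{1/d}n$ still separates the two bounds. The logarithm enters our proof when we count regions and when we require every cell to be well occupied. We do not know whether the width is always $\mathcal O(n^{-1/d})$ in this regime.

## APPENDIX: ESTIMATING THE BOUNDARY OF A SET OF CELLS

The following is a weak form of the edge-isoperimetric inequality for the grid [1]. For completeness we prove it, by the translation argument of Coulhon and Saloff-Coste [3].

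**LEMMA A.1.** *If $d\ge2$ and $0<|R|\le k^d/2$, then $|R|\le8b(R)^2$.*

**PROOF.** Identify the cells with $\{0,\dots,k-1\}^d$, and perform translations modulo $k$. The function $D(z)=|R\setminus(R+z)|$ satisfies $D(z+z')\le D(z)+D(z')$.

We first check that $D(e_j)\le b(R)$ for each coordinate vector $e_j$. Suppose that a line parallel to $e_j$ contains $a\ge1$ cells of $R\setminus(R+e_j)$. Going once around this line cyclically, we enter $R$ exactly $a$ times and leave it $a$ times. At most one of these steps wraps around, so the line carries at least $2a-1\ge a$ boundary edges. Summing over the lines gives $D(e_j)\le b(R)$.

Now let $s=\lceil(2|R|)^{1/d}\rceil\le k$. The vectors $z\in\{0,\dots,s-1\}^d$ are distinct modulo $k$, so $\sum_z|R\cap(R+z)|\le|R|^2$. One of them thus has $|R\cap(R+z)|\le|R|^2/s^d\le|R|/2$. For this $z$, write $b_j$ for the number of boundary edges parallel to $e_j$. The preceding count used only those edges, so in fact $D(e_j)\le b_j$, and

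$$\frac{|R|}2\le D(z)\le(s-1)\sum_{j=1}^db_j\le(2|R|)^{1/d}\,b(R)\le\sqrt{2|R|}\;b(R).$$

Squaring gives the result. $\square$
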